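# A one-page proof of the connected dominating set packing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censor-Hillel, Ghaffari and Kuhn proved that every $k$-connected graph on $n$ vertices has a fractional packing of connected dominating sets of size $\Omega(k/\log n)$. We prove this in under a page, using only the definition of connectivity and first-moment estimates. A greedy version of the argument gives the explicit form of their theorem in deterministic polynomial time. In an independent final section we strengthen the theorem by making the sets disjoint, improving the previous bound of $\Omega(k/\log^2 n)$ disjoint sets to the optimal order.

## 1. Introduction

Throughout, $G=(V,E)$ is a $k$-connected graph on $n$ vertices. That is, $n>k\ge1$, and deleting fewer than $k$ vertices never disconnects $G$.

A set $S\subseteq V$ is a *connected dominating set* (CDS) if $G[S]$ is connected and every vertex outside $S$ has a neighbour in $S$. Every superset of a CDS is a CDS. A *CDS packing* gives nonnegative weights to the CDSs so that the sets containing any one vertex have total weight at most 1. Its *size* is the sum of all the weights.

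### Previous work

The main theorem of Censor-Hillel, Ghaffari and Kuhn [1, Theorem 1.1] says that $G$ has a CDS packing of size $\Omega(k/\log n+1)$. More explicitly, they efficiently construct $k$ CDSs, each of size $O(n\log n/k)$, with every vertex in $O(\log n)$ of them. They also show that the packing bound is best possible for $k\le n/4$.

I know of three proofs.

1. The original proof [1] works in a virtual graph with $\Theta(\log n)$ layers and three vertex types. It obtains domination from Chernoff bounds and connector paths from Menger's theorem. A three-stage greedy assignment and a budget argument then resolve conflicts among the sets being built.
2. A later proof by the same authors [2] keeps the virtual graph and makes the assignment by matchings in an auxiliary graph. It gives a near-linear running time.
3. Ene, Korula and Vakilian [3] give the shortest previous derivation, which also allows vertex capacities. It combines the Carr–Vempala decomposition theorem [4], randomized rounding for dominating sets, and the $O(\log n)$ integrality gap for node-weighted Steiner tree [5]. The last of these carries the difficulty of achieving connectivity.

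For *disjoint* CDSs, the bound $\Omega(k/\log^5 n)$ of [1] was improved to $\Omega(k/\log^2 n)$ in [6]. Draganić and Krivelevich [7] ask whether $\Omega(k/\log n)$ can be achieved.

### What is new

The main contribution is a simpler proof of the packing theorem. Theorems 1 and 2 together state it at full strength.

**Theorem 1.** *There is a random CDS $S$ of $G$ such that*
$$\Pr(x\in S)\le \frac{4\ln n+8}{k}\qquad\text{for every }x\in V.$$
*Consequently, $G$ has a CDS packing of size at least $\max\{1,\ k/(4\ln n+8)\}$.*

**Theorem 2.** *Let $\ell=10\log_2 n+12$. A deterministic polynomial-time algorithm finds a list of $k$ CDSs, repetitions allowed, each of size at most $n\ell/k$, with every vertex in at most $\ell$ of them.*

The proof of Theorem 1 builds a single set by repeating a single operation, which achieves domination and connectivity together. It needs no layers, Menger's theorem, concentration inequality, linear programming duality or Steiner tree result. Sections 2 and 3 prove Theorems 1 and 2 without using any outside theorem.

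Section 4 is a separate, longer argument. It proves the following strengthening, which to my knowledge is new and answers the question in [7].

**Theorem 3.** *$V$ can be partitioned into $\max\{1,\lfloor k/(2^{11}\ln n)\rfloor\}$ connected dominating sets.*

**Credit for ideas.** Merging components along short connections is the strategy of [1]. Star-shaped merges and their greedy analysis go back to Klein and Ravi [8]. Guha and Khuller [9] count undominated vertices together with components. The weight doubling in Section 3 is the standard multiplicative weights method [10]. The simplification here comes from the choice of "arrows" below, under which a uniformly random merge makes fast progress and rarely uses any given vertex.

## 2. Proof of Theorem 1

We maintain a set $S\subseteq V$ and a partition of $V$ such that

$$\text{each part $A$ is a single vertex, or $S\cap A$ is a CDS of $G[A]$.}\tag{$*$}$$

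Start with $S=\emptyset$ and $n$ singleton parts. Stop when one part remains. At that point $S$ is a CDS of $G$.

**One step.** Suppose there are $c\ge2$ parts. Choose a *root* in each part $A$, taking it from $S$ if $|A|>1$. Then choose a maximal set of *arrows* $u\to v$, which are ordered pairs of adjacent vertices in different parts, subject to two rules:

- arrows leaving the same part have different heads;
- each non-root vertex is the tail of at most one arrow.

Now pick $v\in V$ uniformly at random and *merge at $v$*. This means that every part with an arrow to $v$ is absorbed into the part of $v$, and that $v$ and the non-root tails of these arrows are added to $S$.

This preserves $(*)$. The old part of $v$ now meets $S$ in a CDS of that part containing $v$. An absorbed singleton is adjacent to $v$. In any other absorbed part $A$, the tail of the arrow now lies in $S$, so the arrow joins the CDS $S\cap A$ of $G[A]$ to $v$.

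**There are many arrows.** Suppose $j$ arrows leave a part $A$. Let $X$ consist of their heads and their non-root tails, so $|X|\le 2j$. By maximality, $X$ meets every edge leaving $A$. If $j<n-|A|$, then some vertex outside $A$ is not in $X$. The set $X$ separates that vertex from the root of $A$, so $2j\ge k$. In either case,
$$j\ \ge\ \min\Big\{\frac k2,\ n-|A|\Big\}\ \ge\ \frac k2\Big(1-\frac{|A|}{n}\Big).$$
Summing over the parts gives
$$\text{number of arrows}\ \ge\ \frac k2\,(c-1).\tag{1}$$

**There are few steps.** Put $a=k/(2n)$. Each arrow into $v$ reduces the number of parts by one. By (1), a step therefore reduces $c-1$ by at least $a(c-1)$ in expectation. Let $T$ be the total number of steps, and let $c_t$ be the number of parts after $t$ steps, with $c_t=1$ for $t\ge T$. Then
$$\Pr(T>t)\le\mathbb E[c_t-1]\le n(1-a)^t,$$
and hence
$$\mathbb E\,T\ \le\ \sum_{t\ge0}\min\{1,\ n(1-a)^t\}\ \le\ \Big\lceil\frac{\ln n}{a}\Big\rceil+\frac1a\ \le\ \frac{\ln n+2}{a}.$$

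**Each vertex is rarely used.** A step adds $x$ to $S$ only if $v=x$, or $x$ is a non-root whose unique arrow points to $v$. Whatever happened earlier, this has probability at most $2/n$. So the final set satisfies
$$\Pr(x\in S)\ \le\ \frac2n\,\mathbb E\,T\ \le\ \frac{4\ln n+8}{k}.$$

Giving each CDS $D$ the weight $\Pr(S=D)\cdot k/(4\ln n+8)$ yields a packing of size $k/(4\ln n+8)$. The CDS $V$ alone yields a packing of size 1. ∎

## 3. Proof of Theorem 2

We run the same process, but choose $v$ greedily. Let $w$ be positive vertex weights. Define the *gain* $g(v)$ to be the number of arrows into $v$. Define the *cost* of $v$ to be $w(v)$ plus the weights of the non-root tails of those arrows.

The costs sum to at most $2w(V)$, and by (1) the gains sum to at least $k(c-1)/2$. A vertex $v$ maximizing gain divided by cost therefore has $g=g(v)\ge1$ and cost at most
$$\frac{4w(V)}k\cdot\frac{g}{c-1}\ \le\ \frac{4w(V)}k\Big(\frac1{c-1}+\dots+\frac1{c-g}\Big).$$
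Merging at $v$ leaves $c-g$ parts. Summing over the steps, of which there are at most $n-1$, we obtain a CDS $S$ with
$$w(S)\le \frac{4(1+\ln n)}{k}\,w(V).$$

Start with $w\equiv1$ and repeat the following $k$ times: find such a CDS, and double the weight of each of its vertices. If a vertex lies in $m$ of the $k$ sets, then at the end
$$2^m\ \le\ w(V)\ \le\ n\Big(1+\frac{4(1+\ln n)}k\Big)^k\ \le\ e^4n^5 .$$
Thus $m\le5\log_2n+6=\ell/2$.

The sizes of the $k$ sets now sum to at most $n\ell/2$, so the $\lceil k/2\rceil$ smallest each have size at most $n\ell/k$. List each of these twice, dropping one copy if $k$ is odd. All weights are integers bounded by $e^4n^5$, so the running time is polynomial. ∎

## 4. Supplement: making the sets disjoint

We now prove Theorem 3. The only outside result needed is a standard case of Edmonds' matroid intersection theorem (see [11, Chapter 41]).

> **Rainbow tree criterion.** An edge-coloured multigraph has a spanning tree whose edges have distinct colours if and only if, for every partition of its vertices into $c$ parts, the edges between parts carry at least $c-1$ colours.

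A *cut* of a multigraph is the set of edges leaving a nonempty proper subset of its vertices.

### Fixing the arrows in advance

In Section 2 the arrows change at every step. The first lemma shows that, once a dominating set is given, one fixed arrow per remaining vertex is enough. It is a variant of Mader's theorem on cycles of critical edges [12], proved by the same kind of uncrossing.

**Lemma 4.** *Let $D$ be a dominating set of $G$. There is a spanning subgraph $H$, containing all edges that meet $D$, such that:*

*(a) $H-X$ is connected whenever $X\subseteq V\setminus D$ and $|X|<k$;*

*(b) $H-D$ can be oriented with all out-degrees at most 1.*

*Proof.* Among the spanning subgraphs that contain all edges meeting $D$ and satisfy (a), let $H$ be minimal. Fix $r\in D$. By minimality, each edge $e$ of $H-D$ is a bridge of $H-X_e$ for some $X_e\subseteq V\setminus D$ with $|X_e|\le k-1$. Call the two sides of this bridge $A_e$ and $B_e$, with $r\in B_e$. Orient $e$ from $A_e$ to $B_e$.

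Suppose distinct edges $e,f$ have the same tail $u$, and let $d\in D$ be a neighbour of $u$. Then $u,d\in A_e\cap A_f$ and $r\in B_e\cap B_f$. Put
$$Y=(X_e\setminus B_f)\cup(X_f\setminus B_e),\qquad Z=(X_e\setminus A_f)\cup(X_f\setminus A_e).$$
A vertex in both $X_e$ and $X_f$ lies in both $Y$ and $Z$. A vertex in exactly one of $X_e,X_f$ lies in exactly one of $Y,Z$. So
$$|Y|+|Z|=|X_e|+|X_f|\le2k-2.$$

In $H$, no vertex of $(A_e\cap A_f)\setminus\{u\}$ has a neighbour in $B_e\cup B_f$. Hence $Y\cup\{u\}$ separates $d$ from $r$, and $|Y|\ge k-1$.

An edge of $H$ from $B_e\cap B_f$ to $A_e\cup A_f$ would be $e$ or $f$, so it would end at $u\in A_e\cap A_f$. It would then equal both $e$ and $f$, which is impossible. Hence $Z$ separates $r$ from $d$, and $|Z|\ge k$. This contradicts $|Y|+|Z|\le 2k-2$. ∎

For each dominating set $D$, fix such an $H$ and orientation. Orient the edges between $D$ and $V\setminus D$ away from $D$. For $x\in D$, let $h(x)$ be its component in $G[D]$. For $x\notin D$, fix a component $h(x)$ of $G[D]$ containing a neighbour of $x$.

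Define a multigraph $\Gamma(D)$ whose vertices are the components of $G[D]$. For each oriented edge $x\to v$ with $h(x)\ne h(v)$, it has an edge joining $h(x)$ and $h(v)$. We call $x$ the *tail* and $v$ the *head* of this edge. Heads never lie in $D$. We use three properties.

1. Each vertex outside $D$ is the tail of at most one edge. The edges with a given head $v$ form a connected subgraph, since they all contain $h(v)$.
2. Every cut of $\Gamma(D)$ has at least $k$ different heads. Indeed, deleting these heads disconnects $H$, because it removes every edge between the preimages under $h$ of the two sides.
3. The set $D$, together with the heads and tails of any spanning tree of $\Gamma(D)$, is a CDS of $G$.

### Sampling

The next lemma is of a well-known type (compare [13, 14]). The last step of its proof is the thinning argument used by Christoph, Hunter and Sudakov [15].

**Lemma 5.** *Let the edges of a multigraph on at most $n$ vertices be partitioned into connected subgraphs, called pieces, so that every cut meets at least $\kappa>0$ pieces. Keep the pieces independently, each with probability at least $p$. With probability at least $1-ne^{-p\kappa/16}$, every cut meets more than $p\kappa/4$ kept pieces.*

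*Proof.* We may assume there are at least two vertices. Let $m$ be the number of pieces. Start with no edges and add uniformly random pieces, drawn with replacement.

When there are $c\ge2$ components, at least $\kappa$ pieces leave each one. A piece meeting $j\ge2$ components reduces $c$ by $j-1\ge j/2$. So each draw multiplies the expectation of $c-1$ by at most $1-\kappa/(2m)$.

Make $N$ draws, where $N$ is Poisson with mean $pm/2$. The result is disconnected with probability at most
$$n\,\mathbb E\big(1-\kappa/(2m)\big)^N=ne^{-p\kappa/4}.$$
The pieces appear independently, each with probability $1-e^{-p/2}\le p/2$. By monotonicity, the same bound holds whenever the pieces are kept independently with probabilities at least $p/2$.

Now take the sample in the statement and discard each kept piece independently with probability $1/2$. If some cut met at most $p\kappa/4$ kept pieces, the result is disconnected with conditional probability at least $2^{-p\kappa/4}$. So such a cut exists with probability at most $n(2/e)^{p\kappa/4}\le ne^{-p\kappa/16}$. ∎

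For disjoint sets $D,C,R$ with $D$ dominating, let $\Gamma(D,C,R)$ be the spanning subgraph of $\Gamma(D)$ formed by the edges with head in $C$ and tail in $D\cup C\cup R$.

**Lemma 6.** *Put each vertex independently into at most one of $D,C,R$, with respective positive probabilities $p,p,q$. With probability at least $1-3ne^{-pqk/64}$, the set $D$ dominates $G$ and every cut of $\Gamma(D,C,R)$ has more than $pqk/16$ edges.*

*Proof.* All degrees are at least $k$, so $D$ fails to dominate with probability at most $ne^{-pk}$.

Condition on a dominating $D$. The other vertices lie in $C$ independently, each with probability at least $p$. Apply Lemma 5 to $\Gamma(D)$, with the edges grouped by head. Except with probability at most $ne^{-pk/16}$, every cut has more than $pk/4$ edges with head in $C$.

Condition also on such a $C$, and consider the edges with head in $C$. Those with tail in $D\cup C$ lie in $\Gamma(D,C,R)$. The others have distinct tails, so they lie in it independently, each with probability at least $q$. Apply Lemma 5 with single edges as pieces and $\kappa=pk/4$. This last step fails with probability at most $ne^{-pqk/64}$. ∎

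### Proof of Theorem 3

Let $t=\lfloor k/(2^{11}\ln n)\rfloor$. We may assume $t\ge2$, which forces $n>2^{11}$. Independently put each vertex into $R$ with probability $1/2$, and otherwise into a uniformly random one of
$$D_1,\dots,D_t,\ C_1,\dots,C_t.$$

Apply Lemma 6 with $p=1/(4t)$ and $q=1/2$, so that $pqk\ge256\ln n$. With probability at least $1-3n^{-2}$, every $D_i$ dominates, and every cut of every $\Gamma_i=\Gamma(D_i,C_i,R)$ has more than $16\ln n$ edges.

Next we bound how often a vertex of $R$ is a tail. Condition only on $D_1,\dots,D_t$, and fix a vertex $u$ outside these sets. For each dominating $D_i$, at most one edge of $\Gamma(D_i)$ has tail $u$. If there is one, call its head $v_i$.

For any $m$ such indices, the probability that $v_i\in C_i$ for all of them is at most $(3t)^{-m}$. Indeed, it is zero if two of the heads coincide or one lies in some $D_j$. Otherwise the events are independent, each of probability $1/(3t)$. So $u$ is a tail in at least $m$ of the $\Gamma_i$ with probability at most
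$$\binom tm(3t)^{-m}\le3^{-m}.$$
Take $m=\lceil8\ln n\rceil$. With probability at least $1-n^{-7}$, each vertex of $R$ is the tail of at most $8\ln n$ edges in all the $\Gamma_i$ together.

Fix an outcome with both properties. Choose one vertex in each $\Gamma_i$ and identify these vertices, forming a single multigraph. Each of its cuts contains a cut of some $\Gamma_i$, and so has more than $16\ln n$ edges. Give an edge the colour $u$ if its tail is $u\in R$. Give every other edge a colour of its own.

A partition into $c\ge2$ parts has more than $8c\ln n$ edges between parts, and these carry at least $c$ colours. By the rainbow tree criterion, there is a spanning tree with distinct colours. Since the $\Gamma_i$ share only one vertex, this tree restricts to a spanning tree of each $\Gamma_i$.

Let $R_i\subseteq R$ be the set of tails in $R$ used by the $i$th tree. The sets $R_i$ are disjoint because the colours are distinct. By property 3, the sets $D_i\cup C_i\cup R_i$ are therefore $t$ disjoint CDSs. Add all unused vertices to one of them. ∎

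This is a randomized polynomial-time construction. Condition (a) of Lemma 4 can be tested by maximum flows, and the tree can be found by matroid intersection.

### The sampling theorem

Lemma 6 also gives the vertex sampling theorem of [1], in the optimal form first proved in [6] and reproved in [15].

**Corollary 7.** *Let $S$ contain each vertex independently with probability $p>0$, and put $L=p^2k/2304$. Then $G[S]$ is $\lfloor L\rfloor$-connected with probability at least $1-3n(2/e)^L$.*

*Proof.* Obtain $S'$ by keeping each vertex of $S$ independently with probability $1/2$. Split $S'$ uniformly at random into $D,C,R$. By Lemma 6, with all three probabilities equal to $p/6$, and by property 3, the set $S'$ fails to be a CDS with probability at most $3ne^{-L}$.

Suppose $S\setminus X$ is not a CDS for some $X$ with $|X|\le L$. With conditional probability at least $2^{-L}$, the set $S'$ avoids $X$, and then it is not a CDS either. So such an $X$ exists with probability at most $3n(2/e)^L$. If none exists, then $|S|>L$ and $G[S]$ is $\lfloor L\rfloor$-connected. ∎

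## References

[1] K. Censor-Hillel, M. Ghaffari, F. Kuhn. A new perspective on vertex connectivity. *SODA* 2014, 546–561. arXiv:1304.4553.

[2] K. Censor-Hillel, M. Ghaffari, F. Kuhn. Distributed connectivity decomposition. *PODC* 2014, 156–165. arXiv:1311.5317.

[3] A. Ene, N. Korula, A. Vakilian. Connected domatic packings in node-capacitated graphs. arXiv:1305.4308, 2013.

[4] R. Carr, S. Vempala. Randomized metarounding. *Random Structures & Algorithms* 20, 2002.

[5] S. Guha, A. Moss, J. Naor, B. Schieber. Efficient recovery from power outage. *STOC* 1999.

[6] K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler, F. Kuhn. Tight bounds on vertex connectivity under sampling. *ACM Transactions on Algorithms* 13(2), Article 19, 2017.

[7] N. Draganić, M. Krivelevich. Disjoint connected dominating sets in pseudorandom graphs. arXiv:2410.16072, 2024.

[8] P. Klein, R. Ravi. A nearly best-possible approximation algorithm for node-weighted Steiner trees. *Journal of Algorithms* 19, 1995.

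[9] S. Guha, S. Khuller. Approximation algorithms for connected dominating sets. *Algorithmica* 20, 1998.

[10] S. Arora, E. Hazan, S. Kale. The multiplicative weights update method: a meta-algorithm and applications. *Theory of Computing* 8, 2012.

[11] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.

[12] W. Mader. Ecken vom Grad $n$ in minimalen $n$-fach zusammenhängenden Graphen. *Archiv der Mathematik* 23, 1972.

[13] J. Cheriyan, M. Salavatipour. Packing element-disjoint Steiner trees. *ACM Transactions on Algorithms* 3, 2007.

[14] G. Călinescu, C. Chekuri, J. Vondrák. Disjoint bases in a polymatroid. *Random Structures & Algorithms* 35, 2009.

[15] M. Christoph, Z. Hunter, B. Sudakov. Thinning and sprinkling: from robust sampling to almost Hamiltonicity. arXiv:2609.30165, 2026.
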